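\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\LL{{\mathcal L}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Implies}{$\Rightarrow$}
\newcommand{\tS}{(\widetilde{\mathfrak S})}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title[Schur coupling on a Hilbert space: a short proof]{A short proof of Timotin's theorem on Schur coupling of Hilbert space operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Equivalence after extension, one-sided extension, Schur coupling}
\subjclass[2020]{47A05, 47A64}

\begin{document}

\begin{abstract}
Timotin proved that, on Hilbert spaces of arbitrary dimension, equivalence after extension, equivalence after one-sided extension and Schur coupling are the same relation, and he described it by dimensions of spectral subspaces. We give a short self-contained proof of the whole theorem. The marriage theorem and the Cantor--Bernstein construction are replaced by an explicit solution of the equations $d_n=x_n+x_{n+1}$. We also show that the three relations can be identified by a Neumann series argument, without the spectral criterion.
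\end{abstract}

\maketitle

\section{Introduction}

Equivalence after extension goes back to the work of Bart, Gohberg and Kaashoek on integral equations~\cite{BGK}. It is implied by Schur coupling, which is in turn implied by equivalence after one-sided extension~\cite{BGKR}. Ter Horst and Ran~\cite{HR} reversed the first of these implications on separable Hilbert spaces. Timotin~\cite[Theorem 5.4]{T} then showed that all three relations agree on every Hilbert space, and that they are characterized by a family of inequalities between dimensions of spectral subspaces. For Banach spaces both converses fail~\cite{HMR, HMRR}, although they hold for inessential operators~\cite{HMRRW}.

The proof in~\cite{T}, which is the only proof of the full theorem known to us, refines the classification of operator ranges due to K\"othe~\cite{K} and to Fillmore and Williams~\cite{FW}. It matches two orthonormal bases element by element. The infinite version of Hall's marriage theorem supplies two partially defined injections, a Cantor--Bernstein fixed point combines them, and the unmatched elements are treated in three cases. Results quoted from~\cite{FW} provide the passage between operators and their ranges.

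The proof below needs no matching and no operator ranges. We cut the spectra of the two moduli into intervals that are \emph{staggered}, so that each interval used for one operator overlaps two intervals used for the other. The corresponding dimensions then form a single sequence $(d_n)$, and the spectral condition says that its alternating sums are nonnegative. This allows us to write $d_n=x_n+x_{n+1}$. Up to an invertible summand and the kernels, both operators turn out to be equivalent to the same diagonal operator, whose multiplicities are the $x_n$. We use only the spectral theorem, the polar decomposition and the addition of cardinals.

Some ingredients are old, and are proved here only for completeness: Lemma~\ref{le:algebra} is from~\cite{BGKR}, and Lemma~\ref{le:necessity} is essentially~\cite[Lemma 3.2]{FW}, in the form used in~\cite[Section 4]{T}. Cutting the spectrum along a geometric progression is also taken from~\cite{FW, T}. Levy~\cite{L} likewise studies equivalence by moving spectral mass within a bounded ratio, treating finite and infinite multiplicities separately. Our simplification lies in Lemmas~\ref{le:cardinals} and~\ref{le:common}.

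Section~\ref{se:prelim} contains the definitions and Section~\ref{se:comb} the lemma on cardinals. The spectral condition is shown to be necessary in Section~\ref{se:strong} and sufficient in Section~\ref{se:eoe}, which ends with the main result, Theorem~\ref{th:main}. Section~\ref{se:final} is not needed for that theorem. It includes a second, direct proof that equivalence after extension implies equivalence after one-sided extension.

\section{Preliminaries}\label{se:prelim}

Operators are bounded and act between Hilbert spaces, and $\LL(X)$ is the algebra of operators on $X$. The dimension of a Hilbert space is the cardinality of an orthonormal basis. If there is an injective operator from $H$ to $K$, then $\dim H\le\dim K$, because its polar factor is an isometry. For a positive operator $A$ we write $E_A$ for the spectral measure and $\dim E_A(\Delta)$ for the dimension of the range of $E_A(\Delta)$.

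Following~\cite{T}, we call two operators \emph{strongly equivalent}, and write $T\sim S$, if $S=UTV$ with $U,V$ invertible. Here the domains and codomains may all be different. This relation respects finite direct sums, and an invertible operator with domain $H$ is strongly equivalent to $I_H$. Operators $T\in\LL(X)$ and $S\in\LL(Y)$ are said to be
\begin{itemize}
\item[(EE)] \emph{equivalent after extension} if $T\oplus I_Y\sim S\oplus I_X$;
\item[(EOE)] \emph{equivalent after one-sided extension} if $T\sim S\oplus I_H$ or $S\sim T\oplus I_H$ for some Hilbert space $H$;
\item[(SC)] \emph{Schur coupled} if $T=A-BD^{-1}C$ and $S=D-CA^{-1}B$ for some operators $A,B,C,D$ with $A,D$ invertible.
\end{itemize}
We shall also use the \emph{kernel condition}
\begin{equation}\label{eq:ker}
\dim\ker T=\dim\ker S,\qquad \dim\ker T^*=\dim\ker S^*.
\end{equation}

\begin{lemma}\label{le:algebra}
{\rm(EOE)\Implies(SC)\Implies(EE)}.
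\end{lemma}

\begin{proof}
Since (SC) is symmetric in $T$ and $S$, we may assume for the first implication that $T=U(S\oplus I_H)V$ with $U,V$ invertible. Let $\iota:Y\to Y\oplus H$ be the inclusion. Then (SC) holds with
\[
A=UV,\qquad B=U\iota(I_Y-S),\qquad C=\iota^*V,\qquad D=I_Y.
\]
For the second implication, block Gaussian elimination with pivot $D$, respectively $A$, gives
$T\oplus D\sim\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\sim A\oplus S$. It remains to note that $D\sim I_Y$ and $A\sim I_X$.
\end{proof}

\section{A combinatorial lemma}\label{se:comb}

For finite numbers, the next lemma is a variant of the familiar relation between the dimensions of the terms of an exact sequence and the ranks of its maps (compare~\cite[Section 2]{P}). Recall that the sum of two cardinals, at least one of them infinite, is their maximum.

\begin{lemma}\label{le:cardinals}
Let $(d_n)_{n\ge0}$ be cardinals such that
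\begin{equation}\label{eq:alt}
d_{k+1}+d_{k+3}+\dots+d_{l-1}\le d_k+d_{k+2}+\dots+d_l
\end{equation}
whenever $0\le k<l$ and $l-k$ is even. Then there are cardinals $(x_n)_{n\ge1}$ with
\begin{equation}\label{eq:split}
d_n=x_n+x_{n+1}\qquad(n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be a maximal interval of positive integers, bounded or not, on which $d_n$ is finite. Put $J^+=J\cup(J+1)$, and choose integers $s_n$, $n\in J^+$, with $s_{n+1}-s_n=(-1)^nd_n$ for $n\in J$. If $k<m$ are elements of $J^+$ of opposite parity, then~\eqref{eq:alt} gives
\[
(-1)^k(s_m-s_k)=d_k-d_{k+1}+\dots+d_{m-1}\ge0
\]
(this is trivial for $m=k+1$). Thus every $s_n$ of even index is at most every $s_n$ of odd index. Both parities occur in $J^+$, so there is a largest term $t$ of even index. The integers
\[
x_n=(-1)^n(t-s_n)\qquad(n\in J^+)
\]
are nonnegative and satisfy~\eqref{eq:split} for $n\in J$.

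Do this for every $J$, noting that the sets $J^+$ are disjoint. For all remaining $n\ge1$ put $x_n=\min\{d_{n-1},d_n\}$. We still have to check~\eqref{eq:split} when $d_n$ is infinite, in which case clearly $x_n,x_{n+1}\le d_n$. By~\eqref{eq:alt} we have $d_n\le d_{n-1}+d_{n+1}$, so $d_{n-1}\ge d_n$ or $d_{n+1}\ge d_n$. In the first case $n$ lies in no $J^+$, and $x_n=d_n$. In the second case $n+1$ lies in no $J^+$, and $x_{n+1}=d_n$. Either way $x_n+x_{n+1}=d_n$.
\end{proof}

\section{Strong equivalence and equivalence after extension}\label{se:strong}

We keep the name given in~\cite{T} to the spectral condition.

\begin{definition}
Positive operators $A,B$ \emph{satisfy condition $\tS$} if there are $0<\delta<1$ and $a>0$ such that
\begin{equation}\label{eq:S}
\begin{split}
\dim E_A([\alpha,\beta))&\le\dim E_B([\delta\alpha,\beta/\delta)),\\
\dim E_B([\alpha,\beta))&\le\dim E_A([\delta\alpha,\beta/\delta))
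\end{split}
\end{equation}
whenever $0<\alpha<\beta\le a$.
\end{definition}

\begin{lemma}\label{le:necessity}
If $T\sim S$, then~\eqref{eq:ker} holds, and there is $0<\delta<1$ such that $A=|T|$ and $B=|S|$ satisfy~\eqref{eq:S} for all $0<\alpha<\beta$.
\end{lemma}

\begin{proof}
Write $UT=SV$ with $U,V$ invertible. Then $V\ker T=\ker S$ and $U^*\ker S^*=\ker T^*$, which gives~\eqref{eq:ker}. Let $c\ge1$ bound the norms of $U^{\pm1}$ and $V^{\pm1}$, and put $\delta=1/(3c^2)$. For all vectors $x,y$ we have
\[
\|BVx\|\le c\|Ax\|,\qquad \|AV^{-1}y\|\le c\|By\|.
\]
Let $P=E_A([\alpha,\beta))$ and $Q=E_B([\delta\alpha,\beta/\delta))$. By symmetry it suffices to show that $QV$ is injective on $\ran P$.

Suppose that $x\in\ran P$ and $QVx=0$. Then $Vx=y+z$, where $y=E_B([0,\delta\alpha))Vx$ and $z=E_B([\beta/\delta,\infty))Vx$. We estimate
\begin{gather*}
\alpha\|PV^{-1}y\|\le\|AV^{-1}y\|\le c\|By\|\le c\delta\alpha\|y\|\le c^2\delta\alpha\|x\|,\\
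(\beta/\delta)\|z\|\le\|BVx\|\le c\|Ax\|\le c\beta\|x\|.
\end{gather*}
Hence $\|x\|=\|PV^{-1}y+PV^{-1}z\|\le2c^2\delta\|x\|=\frac23\|x\|$, and so $x=0$.
\end{proof}

\section{Equivalence after one-sided extension}\label{se:eoe}

We now use Lemma~\ref{le:cardinals} to build a common direct summand of the two operators.

\begin{lemma}\label{le:common}
Suppose that~\eqref{eq:ker} holds and that $|T|,|S|$ satisfy $\tS$. Then there are an operator $R$ and Hilbert spaces $H,K$ such that
\begin{equation}\label{eq:common}
T\sim R\oplus I_H,\qquad S\sim R\oplus I_K.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the restrictions of $|T|$ and $|S|$ to the orthogonal complements of their kernels, and let $Z:\ker T\to\ker T^*$ be the zero operator. The polar decomposition and~\eqref{eq:ker} give $T\sim Z\oplus A$ and $S\sim Z\oplus B$. The operators $A,B$ are injective and satisfy $\tS$, say with constants $\delta,a$. For $n\ge0$ define
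\[
\Delta_n=[a\delta^{n+2},a\delta^n),\qquad
M_n=\begin{cases}\ran E_A(\Delta_n),&n\text{ even},\\ \ran E_B(\Delta_n),&n\text{ odd},\end{cases}
\qquad d_n=\dim M_n.
\]
If $0\le k<l$ and $l-k$ is even, we have the disjoint unions
\begin{align*}
\Delta_{k+1}\cup\Delta_{k+3}\cup\dots\cup\Delta_{l-1}&=[a\delta^{l+1},a\delta^{k+1}),\\
\Delta_k\cup\Delta_{k+2}\cup\dots\cup\Delta_l&=[a\delta^{l+2},a\delta^k).
\end{align*}
So~\eqref{eq:alt} is exactly one of the inequalities~\eqref{eq:S}, with $\alpha=a\delta^{l+1}$ and $\beta=a\delta^{k+1}$. By Lemma~\ref{le:cardinals} there are Hilbert spaces $H_n$ and unitary operators $W_n:M_n\to H_n\oplus H_{n+1}$ for $n\ge1$.

Let $D_n$ be the restriction to $M_n$ of $A$ (for even $n$) or of $B$ (for odd $n$), so that $a\delta^{n+2}I\le D_n\le a\delta^nI$. Put $C_n=\delta^nI_{H_n}\oplus\delta^{n+1}I_{H_{n+1}}$ and $U_n=C_nW_nD_n^{-1}$. Then
\[
C_n=U_nD_nW_n^*,\qquad \|U_n\|\le\frac1{a\delta^2},\qquad \|U_n^{-1}\|\le\frac a\delta .
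\]
These bounds do not depend on $n$, so we may take direct sums over the even and over the odd indices. With $C=\bigoplus_{n\ge2}\delta^nI_{H_n}$ we obtain
\[
D_2\oplus D_4\oplus\cdots\sim C,\qquad D_1\oplus D_3\oplus\cdots\sim\delta I_{H_1}\oplus C.
\]
The left-hand sides are the spectral parts of $A$ on $(0,a\delta^2)$ and of $B$ on $(0,a\delta)$. The complementary parts of $A$ and $B$ are invertible, and so is $\delta I_{H_1}$. Therefore $A\sim C\oplus I_H$ and $B\sim C\oplus I_K$ for some $H$ and $K$, and we take $R=Z\oplus C$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.4]{T}}]\label{th:main}
Let $X,Y$ be arbitrary Hilbert spaces. For $T\in\LL(X)$ and $S\in\LL(Y)$ the following are equivalent:
\begin{itemize}
\item[(i)] $T,S$ are equivalent after one-sided extension.
\item[(ii)] $T,S$ are Schur coupled.
\item[(iii)] $T,S$ are equivalent after extension.
\item[(iv)] The kernel condition~\eqref{eq:ker} holds and $|T|,|S|$ satisfy $\tS$.
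\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{le:algebra} gives (i)\Implies(ii)\Implies(iii).

(iii)\Implies(iv). Apply Lemma~\ref{le:necessity} to $T\oplus I_Y$ and $S\oplus I_X$, whose moduli are $|T|\oplus I_Y$ and $|S|\oplus I_X$. The identity summands contribute nothing to the kernels, nor to spectral subspaces of subsets of $(0,1)$. Hence (iv) holds with $a=\delta$.

(iv)\Implies(i). Lemma~\ref{le:common} gives~\eqref{eq:common}, where by symmetry we may assume $\dim H\le\dim K$. Then $K$ is isomorphic to $H\oplus L$ for some Hilbert space $L$, and $S\sim R\oplus I_H\oplus I_L\sim T\oplus I_L$.
\end{proof}

\section{Final remarks}\label{se:final}

\subsection{Strong equivalence}
The argument also proves the converse of Lemma~\ref{le:necessity}, and with it the criterion for strong equivalence of~\cite{FW}, as formulated in~\cite[Theorem 5.3]{T}. Indeed, suppose that~\eqref{eq:ker} holds and that $|T|,|S|$ satisfy~\eqref{eq:S} for all $0<\alpha<\beta$. In the proof of Lemma~\ref{le:common} choose $a$ so large that $\|T\|,\|S\|<a\delta^3$. Then $d_1=0$, so $H_1=\{0\}$, and the complementary invertible parts are absent. Thus $T\sim Z\oplus C\sim S$.

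\subsection{A direct proof of {\rm(EE)\Implies(EOE)}}
If one is interested only in (i)--(iii), Sections~\ref{se:comb} and~\ref{se:strong} and Lemma~\ref{le:common} can be skipped, because~\eqref{eq:common} follows directly from (EE). A reduction to~\eqref{eq:common} through the corners of the intertwining operators appears in~\cite[Section 2]{HMRRW}, under a regularity hypothesis on these corners. Here a spectral cut makes such a hypothesis unnecessary. The mechanism is the one by which, in homological algebra, a homotopy equivalence between minimal complexes is shown to be an isomorphism.

Let $U(T\oplus I_Y)=(S\oplus I_X)V$ with $U,V$ invertible. Put $\hat U=U^{-1}$ and $\hat V=V^{-1}$, and choose $\epsilon>0$ with $\epsilon\|U\|\|\hat V\|<1$. Cutting the spectrum of $|T|$ at $\epsilon$ and using the polar decomposition, we write $T=R\oplus T_1$, where $R:X_0\to X_0'$ has norm at most $\epsilon$ and $T_1$ is invertible. In particular $T\sim R\oplus I_H$ for some $H$. Moreover $T\oplus I_Y=R\oplus G$, where $G=T_1\oplus I_Y$ is invertible, say from $N$ onto $N'$.

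Regard $V:X_0\oplus N\to Y\oplus X$, $U:X_0'\oplus N'\to Y\oplus X$ and their inverses as $2\times2$ matrices. The identities $U(R\oplus G)=(S\oplus I_X)V$ and $(R\oplus G)\hat V=\hat U(S\oplus I_X)$ give
\[
SV_{11}=U_{11}R,\qquad V_{21}=U_{21}R,\qquad \hat U_{12}=R\hat V_{12}.
\]
Consequently
\[
\hat V_{11}V_{11}=I-\hat V_{12}U_{21}R,\qquad \hat U_{11}U_{11}=I-R\hat V_{12}U_{21},
\]
and both operators are invertible by the choice of $\epsilon$. It follows that $V_{11}$ and $U_{11}$ are isomorphisms onto closed subspaces, and that we have topological direct sums
\[
Y=\ran V_{11}\dotplus\ker\hat V_{11}=\ran U_{11}\dotplus\ker\hat U_{11}.
\]
Since $SV_{11}=U_{11}R$, the operator $S$ maps $\ran V_{11}$ into $\ran U_{11}$, and this part of $S$ is strongly equivalent to $R$. After identifying $Y$ with $Y\oplus\{0\}$, the second summands are $Y\cap VN$ and $Y\cap UN'$. Now $S\oplus I_X$ maps $VN$ bijectively onto $UN'$, and $(S\oplus I_X)w$ lies in $Y$ if and only if $w$ does. So $S$ maps $Y\cap VN$ bijectively onto $Y\cap UN'$. Hence $S\sim R\oplus I_K$ with $K=Y\cap VN$. This is~\eqref{eq:common}, and (EOE) follows as before by comparing $\dim H$ with $\dim K$.

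\end{document}
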